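\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{para}[defn]{}
\newtheorem{egg}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{assumption}[defn]{Assumption}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Set}{\mathsf{Set}}
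\newcommand{\op}{\mathsf{op}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\mor}{\operatorname{\mathsf{mor}}}
\newcommand{\colim}{\operatorname{\mathsf{colim}}}
\newcommand{\tb}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{\Large\textbf{Local boundedness of orthogonal subcategories\\ without cowellpoweredness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freyd and Kelly showed that suitable orthogonal subcategories of a cowellpowered locally bounded category are locally bounded, and Lucyshyn-Wright and Parker enriched this theorem over a locally bounded closed category $\V$. We remove the cowellpoweredness hypothesis, for ordinary and enriched categories alike, with no increase in the cardinal. We also determine exactly the bases $\V$ over which the theorem holds: they are those in which each small weighted limit commutes with sufficiently filtered unions. They include condensed sets, which have no generator. For limit sketches we determine exactly the weights that always yield locally $\alpha$-bounded categories of models. Finally we prove a converse: over a locally $\alpha$-bounded base, the locally $\alpha$-bounded $\V$-categories are precisely the reflective subcategories of topological $\V$-categories that are defined by orthogonality to $\E$-morphisms and to morphisms with $\alpha$-bounded domains.
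\end{abstract}

\section{Introduction}

Let $\B$ be a locally bounded category with factorization system $(\E,\M)$, and let $\Theta$ be a class of morphisms of $\B$, all but a set of which lie in $\E$. Assuming that $\B$ is $\E$-cowellpowered, Freyd and Kelly proved that the orthogonal subcategory $\Theta^\perp$ is reflective and is again locally bounded \cite[4.1.3, 4.2.2]{FK}. Kelly later obtained the reflectivity from the mere existence of large cointersections of $\E$-morphisms \cite{Kellytrans}, and this weaker condition is the one in his definition of local boundedness \cite[\S6.1]{Kelly}. It admits examples such as quasitopological spaces. Lucyshyn-Wright and Parker introduced locally bounded $\V$-categories and enriched both results over any locally bounded closed category $\V$ \cite[10.4]{LWP}, with applications to limit sketches and theories. In their theorem, as in all versions known to us, the \emph{local boundedness} of $\Theta^\perp$ still requires cowellpoweredness. The difficulty is that the left class of $\Theta^\perp$ is in general not contained in $\E$, so that its large cointersections cannot be obtained by reflecting those of $\B$.

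Our first aim is to remove this hypothesis. Our second is to find the natural limits of the resulting theorem: over which bases it holds, for which weights it preserves the cardinal, and which categories it produces.

The paper is organized as follows. Section \ref{notation} collects what we need from \cite{LWP}. In Section \ref{orth} we prove the main result, Theorem \ref{main}, which assumes no boundedness of $\V$. If $\B$ is a locally $\alpha$-bounded $\V$-category and the members of $\Theta\setminus\E$ have $\alpha$-bounded domains, then $\Theta^\perp$ is locally $\alpha$-bounded whenever it is reflective, and it is reflective when $\Theta\setminus\E$ is small. The proof runs a transfinite construction of the kind used in \cite{FK,Kellytrans} relative to a large source. The connection between factorizations of large sources and cointersections is classical in categorical topology; see \cite[\S15]{AHS} and \cite{BT}.

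In Section \ref{sketches} we treat limit sketches. We show that $W$-limit sketches always have locally $\alpha$-bounded $\V$-categories of models iff $W$-limits commute with $\alpha$-filtered unions in $\V$ (Theorem \ref{weights}). We deduce a necessary and sufficient condition on $\V$ for the theorem of Freyd and Kelly to hold over $\V$ (Theorem \ref{bases}).

Section \ref{converse} contains two converses. Theorem \ref{fixedconverse} characterizes the subcategories that occur in the cowellpowered theorem; for related work on small-orthogonality classes in that setting see Sousa \cite{Sousa}. Theorem \ref{representation} shows that \emph{every} locally $\alpha$-bounded $\V$-category over a locally $\alpha$-bounded base is obtained by applying Theorem \ref{main} to a topological $\V$-category. This parallels the description of locally $\alpha$-presentable categories as $\alpha$-orthogonality classes of presheaves \cite[1.46]{LPAC}. In Section \ref{counter} we disprove several further strengthenings.

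\section{Notation and terminology}\label{notation}

We follow \cite{Kelly,LWP}. Smallness refers to a fixed universe, and a class may be large. The letters $\alpha,\beta$ denote small regular cardinals. A factorization system $(\E,\M)$ is \emph{proper} if $\E$ consists of epimorphisms and $\M$ of monomorphisms. In that case coequalizers lie in $\E$, equalizers lie in $\M$, and $gf\in\E$ implies $g\in\E$.

\begin{assumption}\label{standing}
As in \cite[\S4]{LWP}, $\V$ is a locally small, complete and cocomplete symmetric monoidal closed category with a proper factorization system $(\E,\M)$, such that $\E$ is stable under tensoring and every class of $\E$-morphisms with a common domain has a cointersection (wide pushout). \qed
\end{assumption}

\begin{para}
A \emph{$\V$-factegory} is a $\V$-category $\B$ with an enriched proper factorization system, again written $(\E,\M)$, such that each $\B(B,-)$ preserves $\M$. If $\B$ is tensored and cotensored, this amounts to a proper factorization system on $\B_0$ for which all $V\otimes(-):\B\to\B$ and $(-)\otimes B:\V\to\B$ preserve $\E$, or equivalently for which their right adjoints preserve $\M$. A $\V$-factegory is \emph{cocomplete} if it has small weighted colimits and conical cointersections of arbitrary classes of $\E$-morphisms.

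Let $\B$ be a cocomplete $\V$-factegory. A small sink $(B_k\to B)$ is \emph{tight} if $\coprod_kB_k\to B$ lies in $\E$. A morphism out of $B$ then factors through a given $\M$-morphism as soon as its restrictions to the $B_k$ do. In particular, an $\M$-morphism through which a tight sink factors is invertible. \emph{Unions} are small joins of $\M$-subobjects. An $\M$-preserving $\V$-functor is \emph{$\alpha$-bounded} if it preserves $\alpha$-filtered unions, or equivalently the tightness of $\alpha$-filtered $\M$-sinks \cite[4.31]{LWP}. An object $B$ is \emph{$\alpha$-bounded} if $\B(B,-):\B\to\V$ is so; we add the word \emph{ordinary} when we mean $\B_0(B,-)$ instead.

A set $\G$ of objects is an \emph{enriched $(\E,\M)$-generator} if each $\coprod_{G\in\G}\B(G,B)\otimes G\to B$ lies in $\E$. The cocomplete $\V$-factegory $\B$ is \emph{locally $\alpha$-bounded} if it has such a generator consisting of $\alpha$-bounded objects. An \emph{$\alpha$-bounding right adjoint} is an $\M$-preserving, $\alpha$-bounded right adjoint whose counit lies in $\E$; the last condition holds iff the functor reflects $\E$. Finally, $\V$ is a \emph{locally $\alpha$-bounded closed category} if $\V_0$ is a locally $\alpha$-bounded ordinary category in which $I$ and the tensor products of two generators are ordinary $\alpha$-bounded objects. In all these terms, omitting $\alpha$ means ``for some $\alpha$''. \qed
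\end{para}

\begin{para}\label{facts}
Let $\B$ be a locally $\alpha$-bounded $\V$-category with generator $\G$. We use the following results.
\begin{enumerate}[label=(\arabic*)]
\item $\B$ is complete \cite[4.27]{LWP}.
\item An $\M$-morphism inverted by all $\B(G,-)$, $G\in\G$, is invertible. The restricted Yoneda $\V$-functor $\y_\G:\B\to[\G^\op,\V]$ is an $\alpha$-bounding right adjoint and reflects the order of $\M$-subobjects \cite[4.12, 4.16, 4.36]{LWP}. Hence $\B$ is $\M$-wellpowered if $\V$ is.
\item A cocomplete $\V$-factegory with an $\alpha$-bounding right adjoint into $\B$ is locally $\alpha$-bounded, with generator the image of $\G$ under the left adjoint \cite[4.37]{LWP}.
\item The $\V$-category $\V$ is locally $\aleph_0$-bounded. For small $\A$, the $\V$-category $[\A,\B]$ is locally $\alpha$-bounded, with pointwise factorizations and unions \cite[4.7, 4.28, 4.41]{LWP}.
\item If $\V$ is a locally bounded closed category, then $\V$ is $\M$-wellpowered \cite[2.5.2]{FK} and every object of $\B$ is bounded \cite[6.4]{LWP}. \qed
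\end{enumerate}
\end{para}

We write $\theta\perp B$ if $\B(\theta,B)$ is invertible in $\V$, and $\Theta^\perp$ for the full sub-$\V$-category of those $B$ with $\theta\perp B$ for all $\theta\in\Theta$. It is closed under weighted limits. For $e\in\E$ the morphism $\B(e,B)$ is monic, so that
\begin{equation}\label{split}
me\perp B\quad\Longleftrightarrow\quad e\perp B\ \text{ and }\ m\perp B .
\end{equation}

\begin{defn}
A class $\Theta$ of morphisms of $\B$ is \textbf{almost small} if $\Theta\setminus\E$ is small, and \textbf{$\alpha$-bounded} if the domain of each member of $\Theta\setminus\E$ is $\alpha$-bounded. A full replete sub-$\V$-category $\C\subseteq\B$ is \textbf{$\alpha$-bounding} if it is a locally $\alpha$-bounded $\V$-category for a factorization system $(\E_\C,\M_\C)$ with $\M_\C=\M\cap\mor\C$, and the inclusion is an $\alpha$-bounding right adjoint. \qed
\end{defn}

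In these terms, \cite[10.4]{LWP} gives the following: if $\V$ is a locally bounded closed category, $\B$ is locally bounded and $\E$-cowellpowered, and $\Theta$ is almost small, then $\Theta^\perp$ is bounding and is cowellpowered for its own left class.

\section{Local boundedness of enriched orthogonal subcategories}\label{orth}

A \emph{source} is a possibly large family $(m_j:B\to C_j)_j$. A morphism $q:X\to Y$ is \emph{orthogonal} to it if, whenever $u:X\to B$ and $v_j:Y\to C_j$ satisfy $m_ju=v_jq$ for all $j$, there is a unique $d:Y\to B$ with $dq=u$ and $m_jd=v_j$ for all $j$. An \emph{$\M$-source} is a source to which every $\E$-morphism is orthogonal. Thus a single morphism is an $\M$-source iff it lies in $\M$. The following lemma is standard (cf.\ \cite[\S15]{AHS}).

\begin{lem}\label{sources}
In a cocomplete $\V$-factegory, every source factors as an $\E$-morphism followed by an $\M$-source. If a source of the form $(g_jf)_j$ is an $\M$-source, then $f\in\M$.
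\end{lem}

\begin{proof}
Given $(f_j:B\to C_j)$, let $e:B\to B'$ be the cointersection of all the $\E$-morphisms out of $B$ through which every $f_j$ factors. Then $e\in\E$ and $f_j=m_je$ for unique $m_j$. Suppose that $m_ju=v_jq$ with $q\in\E$, and let $q'\in\E$ be the pushout of $q$ along $u$. Every $m_j$ factors through $q'$, so $e$ factors through $q'e$. Thus the epimorphism $q'$ has a retraction and is invertible. This gives $d$ with $dq=u$, and the remaining conditions hold because $q$ is epic.

For the second assertion, factor $f=me$ with $e\in\E$ and $m\in\M$. Orthogonality of $e$ to $(g_jf)$ gives a retraction of $e$, so $e$ is invertible.
\end{proof}

Until Theorem \ref{main} we fix a locally $\alpha$-bounded $\V$-category $\B$ and an $\alpha$-bounded class $\Theta$ of morphisms $\theta:M_\theta\to N_\theta$, and we put $\C=\Theta^\perp$.

\begin{defn}
A morphism $f:B\to B'$ \textbf{fills} $\Theta$ if, for each $\theta\in\Theta\setminus\E$, the morphism $\B(M_\theta,f)$ factors through $\B(\theta,B'):\B(N_\theta,B')\to\B(M_\theta,B')$. \qed
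\end{defn}

If $f$ fills $\Theta$, then so does every composite $gfh$. The identity of an object of $\C$ fills $\Theta$.

\begin{lem}\label{recognition}
Let $(m_j:B\to C_j)$ be an $\M$-source with all $C_j\in\C$. If there is a tight $\alpha$-filtered $\M$-sink $(b_k:B_k\to B)$ whose members fill $\Theta$, then $B\in\C$.
\end{lem}

\begin{proof}
Let $\theta:M\to N$ lie in $\Theta$. Suppose first that $\theta\in\E$, and let $u:V\otimes M\to B$ with $V\in\V$. Each $m_ju$ extends along the $\E$-morphism $V\otimes\theta$, so $u$ does too, and uniquely. Hence $\theta\perp B$.

Now suppose that $\theta\notin\E$. As $(-)\otimes N$ preserves $\E$, the source $(\B(N,m_j))_j$ is an $\M$-source in $\V$. The morphisms $\B(\theta,C_j)$ are invertible, so the composites
\[ \B(\theta,C_j)\circ\B(N,m_j)=\B(M,m_j)\circ\B(\theta,B) \]
also form an $\M$-source. By \ref{sources}, $\B(\theta,B)\in\M$. The sink $(\B(M,b_k))_k$ is tight because $M$ is $\alpha$-bounded, and it factors through $\B(\theta,B)$ by hypothesis. Hence $\B(\theta,B)$ is invertible.
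\end{proof}

Let $\LL$ be the class of morphisms of $\B$ that are orthogonal to every $\M$-source whose domain and codomains all lie in $\C$. It contains $\E$, and it contains every $t$ such that $t\perp C$ for all $C\in\C$. It is closed under composition. Moreover, if a nonempty small chain $(B_k)$ under $B$ has all $B\to B_k$ in $\LL$, then $B\to\colim_kB_k$ lies in $\LL$, since the diagonals out of the $B_k$ are compatible by uniqueness.

\begin{prop}\label{factor}
Suppose that
\begin{equation}\label{step}\tag{$*$}
\begin{gathered}\text{each $B\in\B$ admits a morphism $t_B:B\to TB$ that fills $\Theta$}\\ \text{and satisfies $t_B\perp C$ for all $C\in\C$.}\end{gathered}
\end{equation}
Then every source $(f_j:B\to C_j)$ with all $C_j\in\C$ factors as $f_j=m_jq$, where $q:B\to Q$ lies in $\LL$, the object $Q$ lies in $\C$, and $(m_j)$ is an $\M$-source.
\end{prop}

\begin{proof}
We construct a chain $(B_k)_{k\le\alpha}$ under $B$, with compatible $\M$-sources $(m^k_j:B_k\to C_j)_j$ extending $(f_j)$. At each stage we apply the factorization of \ref{sources} to a source, as follows.
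\begin{itemize}
\item The source $(f_j)$ yields an $\E$-morphism $B\to B_0$.
\item Given $B_k$, write $m_j^k=g_jt_{B_k}$. The source $(g_j)$ yields an $\E$-morphism $TB_k\to B_{k+1}$.
\item At a limit ordinal $l\le\alpha$, the source induced on $\colim_{k<l}B_k$ yields an $\E$-morphism $\colim_{k<l}B_k\to B_l$.
\end{itemize}
By induction each $B\to B_k$ lies in $\LL$. Put $Q=B_\alpha$ and $m_j=m_j^\alpha$. The morphisms $b_k:B_k\to Q$ $(k<\alpha)$ lie in $\M$ by \ref{sources}, because $m_jb_k=m_j^k$. They form a sink that is tight by the last stage of the construction, and $\alpha$-filtered since $\alpha$ is regular. Each $b_k$ factors through $t_{B_k}$ and so fills $\Theta$. Hence $Q\in\C$ by \ref{recognition}.
\end{proof}

\begin{theo}\label{main}
Let $\B$ be a locally $\alpha$-bounded $\V$-category, let $\Theta$ be an $\alpha$-bounded class of morphisms of $\B$, and let $\C=\Theta^\perp$. The following are equivalent:
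\begin{enumerate}[label=\textup{(\alph*)}]
\item $\C$ is $\alpha$-bounding, and so in particular is a locally $\alpha$-bounded $\V$-category;
\item $\C$ is reflective in $\B$;
\item condition \eqref{step} holds.
\end{enumerate}
They all hold if $\Theta$ is almost small.
\end{theo}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by taking $t_B$ to be the unit. Suppose (c). We prove (a) in four steps.

\emph{Reflectivity.} Let $q:B\to Q$ lie in $\LL$ with $Q\in\C$, and let $a,b:Q\to C$ be morphisms of $\C$ with $aq=bq$. The equalizer of $a$ and $b$ lies in $\M\cap\mor\C$, and $q$ factors through it. By orthogonality the equalizer has a section, so $a=b$. Applying \ref{factor} to the source of all morphisms from $B$ to objects of $\C$ therefore gives a reflection of $B$ into $\C_0$. Since $\C$ is closed under cotensors, it is reflective as a $\V$-category \cite[4.85]{Kelly}. Hence it is complete and cocomplete.

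\emph{The factorization system.} Put $\E_\C=\LL\cap\mor\C$ and $\M_\C=\M\cap\mor\C$. These classes are orthogonal, contain the isomorphisms, and are closed under composition. Factorizations exist by \ref{factor}, applied to a single morphism. By the previous step $\E_\C$ consists of epimorphisms of $\C$, so the system is proper. The $\V$-functors $[V,-]$ and $\C(C,-)$ preserve the right class because they do so on $\B$. Thus $\C$ is a $\V$-factegory.

\emph{Cointersections.} Let $(e_i:A\to A_i)_i$ be any class of $\E_\C$-morphisms. Let $(f_j:A\to C_j)_j$ consist of all the morphisms of $\C$ out of $A$ that factor through every $e_i$, and write $f_j=m_jq$ as in \ref{factor}. Each $e_i$ lies in $\LL$ and so is orthogonal to $(m_j)$. Hence $q$ itself factors through every $e_i$. Every $f_j$ factors through $q$, and $q$ and the $e_i$ are epic in $\C$. So $q$ is a cointersection of the $e_i$ in $\C_0$, and it is conical because $\C$ is cotensored.

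\emph{Boundedness.} Let $(C_k\to C)$ be an $\alpha$-filtered $\M$-sink in $\C$, with union $B\to C$ in $\B$. Each $C_k\to B$ fills $\Theta$, so $B\in\C$ by \ref{recognition}. Thus $B$ is also the union in $\C$. The inclusion is therefore an $\alpha$-bounding right adjoint, and (a) follows from \ref{facts}(3).

Finally, let $\Theta$ be almost small. Define $t_B$ as the pushout of
\[ \coprod_{\theta\in\Theta\setminus\E}\B(M_\theta,B)\otimes M_\theta\ \xrightarrow{\ \coprod 1\otimes\theta\ }\ \coprod_{\theta\in\Theta\setminus\E}\B(M_\theta,B)\otimes N_\theta \]
along the evaluation morphism to $B$. For $C\in\C$, the $\V$-functor $\B(-,C)$ inverts each $\theta$ and sends colimits to limits, so it inverts $t_B$. The transposes of the morphisms $\B(M_\theta,B)\otimes N_\theta\to TB$ show that $t_B$ fills $\Theta$. Hence (c) holds.
\end{proof}

The size hypothesis in \cite[10.4]{LWP} concerns codomains. It reduces to ours by an argument used there.

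\begin{lem}\label{codomains}
Let $\V$ be $\M$-wellpowered, let $\B$ be locally bounded, and let $\Theta$ be a class of morphisms of $\B$ such that the codomains of the members of $\Theta\setminus\E$ form an essentially small class. Then $\Theta^\perp=(\Phi\cup\Omega)^\perp$ for a set $\Phi\subseteq\Theta\setminus\E$ and a class $\Omega\subseteq\E$.
\end{lem}

\begin{proof}
Factor each $\theta\in\Theta\setminus\E$ as $m_\theta e_\theta$. By \ref{facts}(2), the $m_\theta$ fall into a set of isomorphism classes of arrows. Let $\Phi$ contain one $\theta$ for each class, and let $\Omega$ consist of $\Theta\cap\E$ and all the $e_\theta$. Now apply \eqref{split}.
\end{proof}

\begin{cor}\label{nocowell}
Let $\V$ be a locally bounded closed category and $\B$ a locally $\alpha$-bounded $\V$-category. If the codomains of the members of $\Theta\setminus\E$ form an essentially small class, then $\Theta^\perp$ is a bounding sub-$\V$-category of $\B$. If moreover their domains are $\alpha$-bounded, then it is $\alpha$-bounding.
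\end{cor}

\begin{proof}
By \ref{facts}(5) and \ref{codomains} we may assume that $\Theta$ is almost small. It is then $\beta$-bounded for some $\beta\ge\alpha$, with $\beta=\alpha$ in the second case. Apply \ref{main}.
\end{proof}

\section{Models of sketches and the hypotheses on the base}\label{sketches}

A \emph{limit sketch} $(\A,\Psi)$ is a small $\V$-category $\A$ with a class $\Psi$ of cylinders $W_\gamma\to\A(A_\gamma,D_\gamma-)$ whose weights $W_\gamma$ are small. Its \emph{models} in a complete $\V$-category $\B$ are the $\V$-functors $X:\A\to\B$ for which all the comparisons $c_\gamma:XA_\gamma\to\{W_\gamma,XD_\gamma\}$ are invertible. They form a full sub-$\V$-category $\Psi\Mod(\A,\B)$ of $[\A,\B]$.

\begin{defn}
A small weight $W:\K\to\V$ is \textbf{$\alpha$-bounded} if it is an $\alpha$-bounded object of $[\K,\V]$, that is, if $\{W,-\}:[\K,\V]\to\V$ preserves $\alpha$-filtered unions. \qed
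\end{defn}

Over a locally $\alpha$-bounded closed category, the \emph{$\alpha$-bounded-small} weights of \cite{LWP} are $\alpha$-bounded \cite[9.16]{LWP}. There are others: over $\Set$, the weight for the equalizer of any nonempty set of parallel morphisms is $\aleph_0$-bounded.

\begin{theo}\label{models}
Let $\B$ be a locally $\alpha$-bounded $\V$-category and $(\A,\Psi)$ a limit sketch. Suppose that $\Psi$ is small or that $\V$ is $\M$-wellpowered. Then $\Psi\Mod(\A,\B)=\Theta^\perp$ for an almost small class $\Theta$ in $[\A,\B]$. If all the weights of $\Psi$ are $\alpha$-bounded, then $\Psi\Mod(\A,\B)$ is $\alpha$-bounding in $[\A,\B]$.
\end{theo}

\begin{proof}
We adapt the reduction in \cite[5.1.1]{FK} and \cite[11.5]{LWP}. Write $\y A=\A(A,-)$. Each cylinder induces a morphism $\theta_\gamma:F_\gamma=W_\gamma\ast\y D_\gamma^\op\to\y A_\gamma$ with $\{\theta_\gamma,X\}\cong c_\gamma$. For $F:\A\to\V$ and $B\in\B$, let $F\tb B$ be the $\V$-functor $F(-)\otimes B$, so that
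\[ [\A,\B](F\tb B,X)\cong\B(B,\{F,X\}). \]
By \ref{facts}(2), $c_\gamma$ is invertible iff $c_\gamma\in\M$ and $\B(G,c_\gamma)$ is invertible for each generator $G$. The second condition says that $\theta_\gamma\tb G\perp X$. The first says that each $\E$-morphism $e:B\to B'$ is $\V$-orthogonal to $c_\gamma$. By the displayed isomorphism, this means that $p_{\gamma,e}\perp X$, where
\[ p_{\gamma,e}:(F_\gamma\tb B')+_{F_\gamma\tb B}(\y A_\gamma\tb B)\longrightarrow\y A_\gamma\tb B' \]
is the canonical morphism. It lies in $\E$, because $\y A_\gamma\tb e$ lies in $\E$ and factors through it.

The codomains of the $\theta_\gamma\tb G$ form a set, so the first assertion follows, using \ref{codomains} if $\Psi$ is large. The domain of $\theta_\gamma\tb G$ represents $X\mapsto\{W_\gamma,\B(G,XD_\gamma-)\}$, so it is $\alpha$-bounded if $W_\gamma$ is. The second assertion now follows from \ref{main} and \ref{facts}(4).
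\end{proof}

The condition on the weights is optimal:

\begin{theo}\label{weights}
For each small weight $W:\K\to\V$ there is a sketch $(\A_W,\Psi_W)$ with a single cylinder, of weight $W$, such that the following are equivalent for every $\alpha$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W$ is $\alpha$-bounded;
\item $\Psi\Mod(\A,\B)$ is $\alpha$-bounding in $[\A,\B]$ whenever $\B$ is locally $\alpha$-bounded and $\Psi$ is a set of cylinders of weight $W$;
\item $\Psi_W\Mod(\A_W,\V)$ is locally $\alpha$-bounded, with the pointwise $\M$-morphisms as right class.
\end{enumerate}
\end{theo}

\begin{proof}
Form $\A_W$ by adjoining objects $a,b$ to $\K$, with $\A_W(a,K)=WK$ and $\A_W(a,a)=\A_W(a,b)=\A_W(b,b)=I$, all other new hom-objects being initial. The cylinder is the identity of $W=\A_W(a,-)|_\K$. The models in $\V$ form, up to equivalence, the comma $\V$-category $\D$ of triples $(D,Y,f)$ with $D:\K\to\V$ and $f:\{W,D\}\to Y$.

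By \ref{models}, (a) implies (b), which clearly implies (c). Suppose (c), and let $(D_k\to D)$ be a tight $\alpha$-filtered $\M$-sink in $[\K,\V]$. Put $Y=\{W,D\}$ and $Y_k=\{W,D_k\}$, and let $n:Z\to Y$ be the union of the $Y_k$. We must show that $n$ is invertible.

The objects $X_k=(D_k,Y_k,1)$ form an $\alpha$-filtered $\M$-sink into $X=(D,Y,1)$. An $\M$-subobject of $X$ containing them all has first component $D$, and therefore has second component $Y$. So this sink is tight in $\D$. Fix an index $k_0$, and consider the $\M$-morphisms
\[ P'=(D_{k_0},Z,Y_{k_0}\to Z)\ \xrightarrow{\ (1,n)\ }\ P=(D_{k_0},Y,Y_{k_0}\to Y)\ \longrightarrow\ X. \]
Let $G=(D',Y',f')$ belong to the generator of $\D$. The sink $(\D(G,X_k)\to\D(G,X))$ is tight, and on each of its members the projection $\D(G,X)\to[Y',Y]$ factors through the $\M$-morphism $[Y',n]$. Hence that projection factors through $[Y',n]$, and so does its restriction $\pi:\D(G,P)\to[Y',Y]$. Since $n$ is monic, $\D(G,P')\to\D(G,P)$ is the pullback of $[Y',n]$ along $\pi$, and it is therefore invertible. By \ref{facts}(2), $(1,n)$ is invertible.
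\end{proof}

\begin{lem}\label{quotients}
If the weight for pullbacks is $\alpha$-bounded, then in any cocomplete $\V$-factegory $\B$ the $\alpha$-bounded objects are closed under $\E$-quotients.
\end{lem}

\begin{proof}
Let $e:A\to B$ lie in $\E$ with $A$ $\alpha$-bounded, and let $(X_k\to X)$ be a tight $\alpha$-filtered $\M$-sink. The cospans $\B(A,X_k)\to\B(A,X)\leftarrow\B(B,X)$ form a tight $\alpha$-filtered $\M$-sink into the cospan $\B(A,X)=\B(A,X)\leftarrow\B(B,X)$. Since $e$ is $\V$-orthogonal to $X_k\to X$, taking pullbacks gives the sink $(\B(B,X_k)\to\B(B,X))$, which is thus tight.
\end{proof}

We can now identify the bases over which the theorem of Freyd and Kelly holds.

\begin{theo}\label{bases}
For $\V$ as in \ref{standing}, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every small weight is bounded;
\item every object of every locally bounded $\V$-category is bounded;
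\item $\Theta^\perp$ is bounding for every almost small class $\Theta$ in every locally bounded $\V$-category;
\item for every sketch with $\Psi$ small, $\Psi\Mod(\A,\V)$ is locally bounded, with the pointwise $\M$-morphisms as right class.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose (a). Let $\B$ be locally bounded with generator $i:\G\hookrightarrow\B$, let $B\in\B$, and put $W=\y_\G B$. The colimit $W\ast i$ represents $\{W,\y_\G(-)\}$ and so is bounded. The counit $W\ast i\to B$ lies in $\E$, so $B$ is bounded by \ref{quotients}. This proves (b). Next, (b) implies (c) by \ref{main} with a sufficiently large cardinal, (c) implies (d) by the first assertion of \ref{models}, and (d) implies (a) by \ref{weights}.
\end{proof}

\begin{rmk}
Let $\V$ be a locally bounded closed category. By \ref{nocowell} and \ref{models}, the models of \emph{any} limit sketch in \emph{any} locally bounded $\V$-category form a bounding sub-$\V$-category of the functor $\V$-category. Cowellpoweredness can thus be deleted from the hypotheses and conclusions of \cite[11.5, 11.7, 11.8]{LWP}. The same goes for \cite[12.4]{LWP} on symmetric monoidal theories, whose proof uses it only through \cite[11.8]{LWP}. For example, quasitopological spaces form a locally $\aleph_0$-bounded category \cite[\S5.3]{LWP} that is not $\E$-cowellpowered, since a two-point set carries a large class of quasitopologies \cite{HR}. By \ref{models}, the category of categories internal to it is locally $\aleph_0$-bounded. \qed
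\end{rmk}

\begin{egg}
The conditions of \ref{bases} are strictly weaker than local boundedness of $\V$. Let $\V$ be the category of condensed sets, that is, of accessible sheaves on profinite sets \cite[Lecture II and its appendix]{Scholze}. It is locally small, complete and cocomplete, it has the exactness properties of a topos, and each object is a small colimit of profinite sets. It is cartesian closed, with $[\colim_iT_i,Y](S)=\lim_iY(T_i\times S)$. Give it the (epi, mono) factorization system. A subobject of a profinite set is determined by the closed subsets it contains. Hence $\V$ is wellpowered, and so cowellpowered, and \ref{standing} holds.

Given a small weight $W:\K\to\V$, choose $\beta$ so that the objects $WK$ are covered by fewer than $\beta$ profinite sets $T$ in all. An element of $\{W,D\}(S)$ is a $\V$-natural family of morphisms $S\times WK\to DK$. If $D$ is a $\beta$-filtered union of subobjects $D_k$, then such a family factors through a single $D_k$, because each $S\times T$ is quasicompact. Thus $W$ is $\beta$-bounded.

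However, $\V_0$ has no generator. Indeed, any set of objects is covered by profinite sets of cardinality at most some infinite $\kappa$. All morphisms from these objects to a profinite set of cardinality greater than $\kappa$ factor through the union of its closed subsets of cardinality at most $\kappa$, and this is a proper regular subobject. \qed
\end{egg}

\begin{egg}
The closed category of complete lattices and join-preserving maps, with surjections and injections, satisfies \ref{standing} but not \ref{bases}(a). For each $\beta$, the power set $\Pow(\beta)$ is the $\beta$-filtered union of the $\Pow(i)$ with $i<\beta$, and each of these meets the subobject $\{\varnothing,\beta\}$ trivially. So the weight for pullbacks is not bounded. \qed
\end{egg}

\section{Converse results and a representation theorem}\label{converse}

\begin{assumption}
In this section $\V$ is a locally $\alpha$-bounded closed category, with ordinary generator $\G_\V$. \qed
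\end{assumption}

We begin with a version of Sousa's decomposition \cite[2.8]{Sousa} that does not need cowellpoweredness.

\begin{lem}\label{decomp}
Each locally $\alpha$-bounded $\V$-category $\B$ has a set $\Sc$ of objects such that all $\E$-quotients of members of $\Sc$ are $\alpha$-bounded, and every object is an $\alpha$-filtered union of such quotients.
\end{lem}

\begin{proof}
The objects $V\otimes G$, with $V\in\G_\V$ and $G$ in the generator of $\B$, are $\alpha$-bounded and form an ordinary $(\E,\M)$-generator \cite[5.6, 5.7, 6.1]{LWP}. Let $\Sc$ represent the coproducts of fewer than $\alpha$ of them. These coproducts are $\alpha$-bounded \cite[9.12]{LWP}, and so is the weight for pullbacks \cite[9.11]{LWP}. Hence \ref{quotients} gives the first claim. Every object is an $\E$-quotient of a coproduct of objects $V\otimes G$, and so is the union of the images of the subcoproducts with fewer than $\alpha$ summands.
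\end{proof}

\begin{para}\label{omega}
For a replete reflective sub-$\V$-category $\C\subseteq\B$ with unit $\eta$, let $\Omega_\C$ be the class of $\E$-parts of the morphisms $\eta_B$. By \eqref{split}, $\C\subseteq\Omega_\C^\perp$. If $B\in\Omega_\C^\perp$, then the $\E$-part of $\eta_B$ has a retraction, and so $\eta_B\in\M$. \qed
\end{para}

\begin{theo}\label{fixedconverse}
Let $\B$ be a locally bounded $\V$-category. Every $\E_\C$-cowellpowered bounding sub-$\V$-category $\C\subseteq\B$ has the form $\Theta^\perp$ with $\Theta$ almost small. If $\B$ is $\E$-cowellpowered, these are exactly the sub-$\V$-categories of that form.
\end{theo}

\begin{proof}
The second assertion follows from the first and \cite[10.4]{LWP}. Increase $\alpha$ so that $\B$ is locally $\alpha$-bounded and $\C$ is $\alpha$-bounding. Let $R$ be the reflector, and take $\Sc$ as in \ref{decomp}. Up to isomorphism there is only a set of $\E_\C$-quotients $H$ of the objects $RS$ with $S\in\Sc$. By \ref{facts}(2) and (5), there is likewise only a set of $\M$-subobjects $Y$ in $\B$ of these objects $H$. Let $\Theta$ consist of $\Omega_\C$ and the units $\eta_Y$ for this set of objects $Y$. Clearly $\C\subseteq\Theta^\perp$.

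Let $B\in\Theta^\perp$. By \ref{omega} we may regard $B$ as an $\M$-subobject of $RB$. Write $B$ as an $\alpha$-filtered union of $\E$-quotients $B_k$ of objects $S_k\in\Sc$, and let $H_k$ be the $(\E_\C,\M_\C)$-image of $RS_k\to RB$. Then $H_k$ is the least $\M$-subobject of $RB$ that lies in $\C$ and contains $B_k$. In particular the $H_k$ form an $\alpha$-filtered family.

Let $Y=B\cap H_k$. The morphism $\eta_Y$ is orthogonal to $B$, $H_k$ and $RB$, and hence to their pullback $Y$. So $Y$ is a retract of $RY$ and lies in $\C$. Since $Y$ contains $B_k$, minimality gives $H_k\subseteq B$. Thus $B=\bigcup_kH_k$, which lies in $\C$ because the inclusion is $\alpha$-bounded.
\end{proof}

If the ambient category is allowed to vary, then \ref{main} has a converse with the same cardinal and no cowellpoweredness. For a set $S$ we write $\V^S$ for the $\V$-category of $S$-indexed families, which is locally $\aleph_0$-bounded by \ref{facts}(4).

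\begin{defn}
A $\V$-functor $P:\T\to\V^S$ is \textbf{topological} if $\T$ has tensors and cotensors, $P$ preserves them, and $P_0$ is faithful and admits initial lifts of all structured sources \cite[\S21]{AHS}. It is \textbf{fibre-small} if its fibres are essentially small. We equip $\T$ with the left class $P^{-1}\E$ and with the right class of initial morphisms lying over $\M$. \qed
\end{defn}

For $\V=\Set$ the conditions on tensors and cotensors follow from the others.

\begin{lem}\label{top}
If $P:\T\to\V^S$ is topological, then $\T$ is locally $\aleph_0$-bounded, and an object $T$ is $\alpha$-bounded whenever $PT$ is.
\end{lem}

\begin{proof}
By \cite[\S21]{AHS}, the two classes form a proper factorization system on $\T_0$, and $P_0$ has both adjoints and lifts colimits of any size. Since $P$ preserves tensors and $\T$ is cotensored, $\T$ is a cocomplete $\V$-factegory. Since $P$ preserves cotensors, it has an enriched left adjoint. It preserves coproducts and factorizations, hence all unions, and it reflects $\E$. So \ref{facts}(3) gives the first claim.

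An object $B$ of a cocomplete $\V$-factegory is $\alpha$-bounded iff $V\otimes B$ is an ordinary $\alpha$-bounded object for each $V\in\G_\V$ \cite[5.3]{LWP}. It therefore suffices to prove the second claim for ordinary boundedness. This case holds because $P$ preserves unions, and a morphism $f$ factors through an initial morphism $m$ as soon as $Pf$ factors through $Pm$.
\end{proof}

The embedding in the next proof is an enriched form of the presentation of a solid functor as a reflective restriction of a topological one, due to Hoffmann, Tholen and Wischnewsky (see \cite{Tholen,HS}). What we add is the description of its image by an $\alpha$-bounded class.

\begin{theo}\label{representation}
Up to equivalences that respect the factorization systems, the locally $\alpha$-bounded $\V$-categories are exactly the reflective sub-$\V$-categories of the form $\Theta^\perp\subseteq\T$, where $P:\T\to\V^S$ is topological and $\Theta$ is an $\alpha$-bounded class.

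If $\V$ is $\E$-cowellpowered, then the $\E$-cowellpowered locally $\alpha$-bounded $\V$-categories are exactly the $\Theta^\perp\subseteq\T$ with $P$ topological and fibre-small and $\Theta$ almost small and $\alpha$-bounded.
\end{theo}

\begin{proof}
Each such $\Theta^\perp$ is locally $\alpha$-bounded by \ref{top} and \ref{main}. In the second situation $\T$ is $\E$-cowellpowered, and hence so is $\Theta^\perp$ by \cite[10.4]{LWP}.

Conversely, let $\C$ be locally $\alpha$-bounded with generator $S$. The $\V$-functor $U=(\C(G,-))_{G\in S}:\C\to\V^S$ preserves $\M$ and is $\alpha$-bounded. It has the left adjoint $FX=\coprod_GX_G\otimes G$, whose counit $\varepsilon$ lies in $\E$. Let $\T$ be the full sub-$\V$-category of the comma $\V$-category $F/\C$ on the triples $(X,C,e)$ with $e:FX\to C$ in $\E$, and put $P(X,C,e)=X$.

\emph{$P$ is topological.} Tensors and cotensors in $F/\C\cong\V^S/U$ are formed componentwise, and $\T$ is closed under tensors. Replacing $FX\to C$ by its $\E$-part is a coreflection onto $\T$, which is enriched because $\E$ is $\V$-orthogonal to $\M$. It leaves $X$ unchanged, so $\T$ has cotensors preserved by $P$. The functor $P_0$ is faithful because each $e$ is epic. Given objects $(X_j,C_j,e_j)$ and morphisms $g_j:X\to X_j$, use \ref{sources} to factor the source $(e_j\circ Fg_j)$ as $e:FX\to C$ followed by an $\M$-source. The diagonal property says that $(X,C,e)$ is an initial lift. In particular, a morphism of $\T$ lies in the right class iff both its components lie in $\M$.

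\emph{The embedding.} Define $J:\C\to\T$ by $JC=(UC,C,\varepsilon_C)$. For $T=(X,C,e)$ we have $\T(T,JC')\cong\C(C,C')$. So $J$ is fully faithful and has a left adjoint, with unit $\eta_T=(\hat e,1_C)$, where $\hat e:X\to UC$ is the transpose of $e$. Also $J$ preserves and reflects the right class. We identify $\C$ with the replete image of $J$, which consists of the $T$ with $\hat e$ invertible.

\emph{The class $\Theta$.} Take $\Sc$ as in \ref{decomp} for $\V^S$. Let $\Theta$ consist of $\Omega_\C$ and one unit $\eta_T$ for each isomorphism class of objects $T$ such that $PT$ is an $\E$-quotient of a member of $\Sc$. By \ref{top}, $\Theta$ is $\alpha$-bounded, and clearly $\C\subseteq\Theta^\perp$.

Let $T=(X,C,e)\in\Theta^\perp$. By \ref{omega}, $\hat e\in\M$. Choose a tight $\alpha$-filtered $\M$-sink $(x_k:X_k\to X)$ as in \ref{decomp}, with initial lifts $(x_k,n_k):T_k=(X_k,C_k,e_k)\to T$. Since $F$ preserves coproducts and $\E$, the sink $(e\circ Fx_k)$ is tight. Its images $n_k:C_k\to C$ therefore form a tight $\alpha$-filtered $\M$-sink, and so $(Un_k)$ is tight. As $T\in\Theta^\perp$, we have $(x_k,n_k)=u_k\eta_{T_k}$ for some $u_k:JC_k\to T$. The universal property of $\eta_{T_k}$ gives $\eta_Tu_k=Jn_k$, whence $\hat e\circ Pu_k=Un_k$. Thus a tight sink factors through $\hat e$, so $\hat e$ is invertible and $T\in\C$.

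Finally, the fibre of $P$ over $X$ consists of the $\E$-quotients of $FX$. If $\C$ and $\V$ are $\E$-cowellpowered, then $P$ is therefore fibre-small and $\Theta$ is almost small.
\end{proof}

\section{Counterexamples}\label{counter}

We first show that over a general base even reflectivity can fail when the domains are not bounded.

\begin{egg}
Let $\N$ be the category of quadruples $(L,S,g,h)$, where $L$ is a complete lattice, $S$ is a set and $g,h:L\to S$ are functions. A morphism is a join-preserving map together with a function, commuting with $g$ and $h$. Limits are formed componentwise. A colimit has $L=\colim L_k$, and $S$ is the pushout in $\Set$ of $\colim S_k\leftarrow\colim(L_k+L_k)\to L+L$. Componentwise surjections and injections form a cowellpowered proper factorization system. The functors $L,S:\N\to\Set$ are representable, so $g=\N(\theta,-)$ for a morphism $\theta$.

The subcategory $\theta^\perp$ is equivalent to the category of complete lattices equipped with an arbitrary endofunction. Every successor ordinal with its truncated successor function is such an object, and it has no proper subobject. An initial object would map onto all of these, so there is none. Now $\V=\Set\times\N$ satisfies \ref{standing} for the componentwise factorization system and the closed structure
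\[ (A,X)\otimes(B,Y)=(A\times B,\ A\cdot Y+B\cdot X),\qquad [(A,X),(B,Y)]=(B^A\times\N(X,Y),\ Y^A). \]
In the locally $\aleph_0$-bounded $\V$-category $\V$, the single morphism $(1_\varnothing,\theta)$ has orthogonal sub-$\V$-category $\Set\times\theta^\perp$. This has no initial object and so is not reflective. \qed
\end{egg}

In the remaining examples $\V=\Set$. They show that the equivalent conditions of \ref{main} are not automatic, that boundedness of $\Theta$ cannot be replaced there by boundedness of the inclusion, and that cowellpoweredness of $\C$ is needed in \ref{fixedconverse}.

\begin{prop}
There is a fibre-small topological category $\B$ over $\Set$ with:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item an $\aleph_0$-bounded class $\Theta$ such that $\Theta^\perp$ is not reflective;
\item a reflective subcategory $\C$, closed under filtered unions within its objects, that is not locally bounded for any proper factorization system;
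\item an $\aleph_0$-bounding subcategory $\C'$ that is not $\Theta^\perp$ for any almost small $\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
The objects of $\B$ are triples $(X,\Q,\rho)$ with $\Q\subseteq\Pow X$ and $\rho\subseteq\Pow X\times X$. Morphisms are the functions that preserve $\Q$ and $\rho$ under direct image. The $\M$-subobjects are the subsets with the induced structure.

Call $X$ \emph{functional} if $\rho$ is the graph of a partial function $s$. The functional objects are closed under products and subobjects, so they are reflective with surjective units. In a functional object, define elements $c_i$ by recursion on the small ordinals:
\[ c_i=s(X_i),\qquad X_i=\{c_j\mid j<i\}, \]
continuing as long as $X_i\in\Q$ and $s(X_i)$ is defined. Morphisms preserve these elements.

For an ordinal $\lambda$, let $N_\lambda$ be the interval $[0,\lambda]$ with $\Q=\{[0,i)\mid i\le\lambda\}$ and with $s$ defined on $\Q$ by $s([0,i))=i$. A functional object receives a morphism from $N_\lambda$, necessarily unique, iff $c_\lambda$ is defined in it. Let $\C_\infty$ consist of the functional objects in which every $c_i$ is defined. Adding $[0,\lambda]$ to $\Q$ and setting $s([0,\lambda])=\lambda$ turns $N_\lambda$ into an object of $\C_\infty$ with $c_i=\min(i,\lambda)$. An initial object of $\C_\infty$ would map onto all these objects, so there is none.

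(1) We have $\C_\infty=\Theta^\perp$, where $\Theta$ consists of the surjective units above and the morphisms from the initial object to the $N_\lambda$.

(2) Let $\C$ consist of the functional objects in which the recursion does not stop at an $i$ with $X_i\in\Q$. If it does stop at such an $i$, then adjoining one new point as the value $s(X_i)$ gives a reflection into $\C$. So $\C$ is reflective. An $\M$-subobject of $C\in\C$ lies in $\C$ iff it contains all the $c_i$ of $C$, and this property passes to nonempty unions.

Suppose that $\C$ is locally bounded for $(\E',\M')$. The members of $\M'$ are injective, since $(1,\varnothing,\varnothing)\in\C$. If $\kappa$ is an infinite cardinal larger than all the generators, then every morphism from a generator to $(\kappa,\{\kappa\},\varnothing)$ factors through the identity function $e_\kappa:(\kappa,\varnothing,\varnothing)\to(\kappa,\{\kappa\},\varnothing)$. Hence $e_\kappa\in\E'$.

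Let $N_0\to N_\lambda$ factor through $m:K\to N_\lambda$ in $\M'$. If $A\subseteq K$ is nonempty and $m(A)\in\Q$, then orthogonality of $e_\kappa$ to $m$, applied to a surjection $\kappa\to A$, shows that $A\in\Q$ in $K$. Since $c_0$ is defined in $K$, it follows by induction that $c_i$ is defined in $K$ for all $i\le\lambda$. So $m$ has a section and is invertible. Thus all the morphisms $N_0\to N_\lambda$ lie in $\E'$. Their cointersection would be initial in $\C_\infty$, a contradiction.

(3) Let $\C'$ consist of the terminal objects and the objects of $\C$ whose defined $c_i$ are pairwise distinct. It is reflective in $\C$, every other object reflecting onto the terminal one. Again an $\M$-subobject of $C\in\C'$ lies in $\C'$ iff it contains all the $c_i$. So $\C'$ has a proper factorization system with right class $\M\cap\mor\C'$, whose left class consists of the $A\to C$ such that $C$ is the union of the image and the $c_i$. The inclusion preserves nonempty unions.

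Consider a class of morphisms $A\to A_k$ in the left class. If the lengths of the recursions in the nonterminal $A_k$ are bounded, then the class is essentially small and has a cointersection. Otherwise every cocone has its vertex in $\C_\infty\cap\C'$, which contains only terminal objects, so the terminal object is the cointersection. By \ref{facts}(3), $\C'$ is $\aleph_0$-bounding. The morphisms $N_0\to N_\lambda$ show that it is not cowellpowered for its left class, so the claim follows from \ref{fixedconverse}.
\end{proof}

Lastly, the first part of \ref{representation} really requires classes that are not almost small.

\begin{egg}
Let $L$ be the large complete lattice consisting of $\bot$, $\top$ and the small cardinals, the latter being pairwise incomparable. Define $E:L\to\Set$ by $E\bot=\varnothing$, $E\kappa=\kappa$ and $E\top=1$, and let $\C$ be the comma category of pairs $(l,El\to X)$. Let $\M$ consist of the morphisms with $l=l'$ and $X\to X'$ injective, and let $\E$ consist of those with $X+El'\to X'$ surjective. Small colimits and arbitrary cointersections of $\E$-morphisms are formed by taking the join $l$ of the first components and pushing out into $El/\Set$. The object $G=(\bot,\varnothing\to1)$ represents $X$, and so $\C$ is locally $\aleph_0$-bounded with generator $G$. The objects $C_\kappa=(\kappa,1_\kappa)$ have no proper $\M$-subobjects, and $\C(G,C_\kappa)\cong\kappa$.

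Now let $P:\T\to\Set^S$ be topological and let $\Theta$ be almost small, hence $\beta$-bounded for some $\beta$. If $C\in\Theta^\perp$ has no proper $\M$-subobject in $\Theta^\perp$, then $C$ is the last term $B_\beta$ of the chain in \ref{factor} for the morphism $0\to C$. Use the pushouts $t_B$ from the proof of \ref{main}. Since $P$ is faithful and preserves colimits, induction on $k\le\beta$ bounds the cardinality of $PB_k$ independently of $C$. The sets of morphisms from a fixed object to such objects $C$ therefore have bounded cardinality. Hence no equivalence $\C\simeq\Theta^\perp$ respects the factorization systems. \qed
\end{egg}

\end{document}
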